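\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}
\title{Two queues do not bound the stack number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct graphs with queue number $2$ and arbitrarily large stack number. This answers a question of Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood, and of Leung. Earlier examples needed three queues, and graphs with one queue have stack number at most $2$, so the result is optimal. We also settle the question for all mixed layouts: the graphs with an $s$-stack $q$-queue layout have bounded stack number if and only if either $q=0$, or $q=1$ and $s\le1$.
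\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the definitions of the layouts.

\begin{defn}
Let $<$ be a linear order on the vertices of a graph. Take two disjoint edges $ab$ and $cd$, named so that $a<b$, $c<d$ and $a<c$. They \emph{cross} if $a<c<b<d$, and they \emph{nest} if $a<c<d<b$. A \emph{stack} is a set of edges no two of which cross. A \emph{queue} is a set of edges no two of which nest.
\end{defn}

\begin{defn}
An \emph{$s$-stack $q$-queue layout} of a graph is a linear order on its vertices together with a partition of its edges into $s$ stacks and $q$ queues, some of which may be empty. It is an \emph{$s$-stack layout} if $q=0$, and a \emph{$q$-queue layout} if $s=0$. The \emph{stack number} and the \emph{queue number} are the least $s$ and the least $q$ for which these two kinds of layout exist.
\end{defn}

The comparison of the two parameters was started by Heath, Leighton and Rosenberg \cite{HLR,HR}, and Dujmovi\'c and Wood \cite{DW} asked explicitly whether each is bounded by a function of the other. This paper concerns the problem of replacing queues by stacks, on which the following is known.
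\begin{itemize}
\item One queue can always be replaced by two stacks \cite{HLR}.
\item Graphs with four queues have unbounded stack number. This was proved by Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood \cite{DEHMW}. Eppstein et al.\ \cite{EHMNSW} found examples of bounded degree, and Hlin\v en\'y and Straka \cite{HS} found a short proof.
\item Graphs with three queues have unbounded stack number. This was proved by Leung \cite{Leung} for the triangulated products $T\boxslash P$ of a tree and a path.
\end{itemize}
The case of two queues is posed as an open problem in both \cite{DEHMW} and \cite{Leung}. Our main result settles it.

\begin{thm}\label{thm:main}
For every positive integer $s$ there is a finite graph with queue number at most $2$ and stack number greater than $s$. Moreover, one of the two queues can be taken to be a forest, and the other a disjoint union of paths.
\end{thm}

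So the graphs of queue number at most $q$ have bounded stack number exactly when $q\le1$. The second sentence of the theorem is also sharp: if the union of paths is a matching, then the stack number is at most $16$ (Proposition~\ref{prop:matching}).

The same graphs have $2$-stack $1$-queue layouts. In the other direction, we show that one stack and one queue can be replaced by $36$ stacks. This decides the problem for every combination of stacks and queues.

\begin{thm}\label{thm:mixed}
The finite graphs with an $s$-stack $q$-queue layout have bounded stack number if and only if either $q=0$, or $q=1$ and $s\le 1$.
\end{thm}

The opposite problem, of replacing mixed layouts by queue layouts, is studied by Katheder, Kaufmann, Pupyrev and Ueckerdt \cite{KKPU}.

We prove Theorem~\ref{thm:main} by describing an explicit countable graph $G$ with two queues, and showing that some finite subgraph of it has no $s$-stack layout. We use compactness and make no attempt to estimate the size of this subgraph.

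\subsection{Overview of the proof}

The graph $G$ is obtained from a smaller graph $H$ by copying vertices at many nested scales. Suppose that $G$ has an $s$-stack layout. After a Ramsey argument, the copies of a vertex $u$ of $H$ at scale $j$ form an increasing or a decreasing sequence. We say that $u$ \emph{switches} at $j$ if its directions at scales $j-1$ and $j$ differ. Section~\ref{sec:sequences} shows that two adjacent vertices switch at the same scales, with at most one exception among the scales they share.

Section~\ref{sec:construction} defines $G$. It has $d$ blocks of scales, and it contains a subdivided copy of a Cayley graph of $\ZZ^d$ in which each edge has become a path of length $O(\log d)$. Section~\ref{sec:switches} shows that the set of switches in each block is far from constant over $H$. We use this to produce, for every $i\le d$, a cut that separates two opposite faces of a box in $\ZZ^d$ in direction $i$. Each edge of the Cayley graph lies in only $O(\log d)$ of these cuts.

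Section~\ref{sec:grid} shows that, for a suitable set of polynomially many generators, some edge must lie in $\Omega(\sqrt d)$ of the cuts. Section~\ref{sec:main} puts the two bounds together. Section~\ref{sec:queue} gives the $2$-queue layout, and Section~\ref{sec:mixed} proves the upper bounds.

\subsection{Comparison with the case of \texorpdfstring{$T\boxslash P$}{a tree times a path}}

The proofs in \cite{DEHMW,Leung} colour a triangulated grid by the directions of monotone sequences, and then use arguments of Hex type. Their layouts spend one queue on each of the three directions of that grid. Subdividing edges does reduce the number of queues to two \cite{DW}, but the subdivisions used there are bipartite, and a bipartite graph with $q$ queues has stack number at most $2q$ (see \cite{KKPU}). Our proof relates to earlier work as follows.
\begin{itemize}
\item Interleaving sequences and crossing fans come from \cite{DEHMW}. Directions at several scales, the preservation of interleaving by rainbows, and the one-way relation between consecutive scales (Lemma~\ref{lem:consistent}) come from \cite{Leung}. Section~\ref{sec:sequences} reproves these tools in the generality that we need.
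\item In place of the triangulated grid we use a tree of pointers, in which the directions along a path can be prescribed. It is in the spirit of tree-like versions of Zykov's construction \cite{twincut} and of the games of Marks \cite{Marks}. It gives no contradiction by itself, but it forces many switches.
\item The contradiction comes from a statement about cuts in high dimension. Its proof uses the Poincar\'e--Miranda theorem, the Gaussian rotation argument of Kindler, Kirshner and O'Donnell \cite{KKO}, and random sampling of generators as in Alon and Roichman \cite{AR}. The same order $\sqrt d$ occurs in the work of Kindler, O'Donnell, Rao and Wigderson \cite{KORW} on tilings of $\RR^d$.
\item Many generators are fitted into two queues by binary routing, as in \cite{DW}.
\end{itemize}

\section{Monotone sequences}\label{sec:sequences}

Write $[n]=\{1,\dots,n\}$, and write $e_j$ for the $j$-th unit vector. The \emph{colour} of an edge in a stack layout is the stack that contains it.

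\subsection{Templates and a Ramsey argument}

\begin{defn}
A \emph{template} with $K$ \emph{scales} is a countable graph $H$ in which every vertex $u$ has a \emph{rank} $\nu(u)\in[K]$. For $c\in\ZZ^K$ put $u(c)=(u,c_1,\dots,c_{\nu(u)})$, and give $u(c)$ the rank of $u$. The \emph{blow-up} of $H$ has vertices $u(c)$ and edges $u(c)v(c)$, where $u\in V(H)$, $uv\in E(H)$ and $c\in\ZZ^K$.

Let $H_j$ be the subgraph induced by the vertices of rank at least $j$. The template is \emph{linked} if, for each $2\le j\le K$, the graph $H_j$ is connected and one of its vertices has a neighbour of rank $j-1$.
\end{defn}

\begin{defn}
A stack layout of the blow-up is \emph{homogeneous} if the colour of $u(c)v(c)$ depends only on the edge $uv$, and the truth of $u(c)<v(c')$ depends only on $u$, $v$ and the signs ($-$, $0$ or $+$) of the $K$ numbers $c_j-c'_j$.
\end{defn}

We use the product Ramsey theorem \cite{GRS}. It says that, given $K$, $N$ and a number of colours, the following holds for all large $N'$. Whenever the $K$-tuples $(P_1,\dots,P_K)$ of $2$-element subsets of $[N']$ are coloured, there are $N$-element sets $X_1,\dots,X_K\subseteq[N']$ such that all tuples with $P_j\subseteq X_j$ for every $j$ have the same colour.

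\begin{prop}\label{prop:ramsey}
If every finite subgraph of a blow-up has an $s$-stack layout, then the blow-up has a homogeneous $s$-stack layout.
\end{prop}

\begin{proof}
Fix a finite subgraph $H'$ of the template and an integer $N$. For large $N'$, take an $s$-stack layout of the part of the blow-up given by $H'$ and $c\in[N']^K$. Identify each box $P_1\times\dots\times P_K$ with $\{0,1\}^K$, preserving the order in each coordinate. Colour the box by the record of all comparisons between $u(c)$ and $v(c')$, and of the colours of all edges $u(c)v(c)$, for $u,v\in V(H')$ and $c,c'$ in the box. The number of records does not depend on $N'$, so there are sets $X_j$ of size $2N+2$ on which all boxes have the same record.

Delete the largest element of each $X_j$. Any two remaining vectors $c,c'$ are corners of one of these boxes, chosen so that $c_j=\min P_j$ whenever $c_j=c'_j$. Their positions in $\{0,1\}^K$ then depend only on the signs of $c_j-c_j'$. Renaming the remaining values, we obtain a homogeneous layout of the part given by $H'$ and $c\in\{-N,\dots,N\}^K$. Now let $H'$ and $N$ grow, and apply K\"onig's infinity lemma.
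\end{proof}

\subsection{Interleaves, fans and rainbows}

Fix a homogeneous $s$-stack layout of the blow-up of a linked template $H$.

\begin{defn}
A \emph{$j$-line} is a sequence $A=(a_t)_{t\in\ZZ}$ of the form $a_t=u(c+te_j)$, where $u\in H_j$ and $c_j=0$. By homogeneity it is monotone, in a direction that does not depend on $c$. Put $Z_j(u)=+1$ if it is increasing, and $Z_j(u)=-1$ if it is decreasing.
\end{defn}

Let $A$ and $B$ be $j$-lines. For $t\ne t'$ the vertices $a_t$ and $b_{t'}$ are distinct, and their order depends only on the sign of $t-t'$. There are two possibilities.
\begin{itemize}
\item The order is the same for both signs. As $b_t$ lies between $b_{t-1}$ and $b_{t+1}$, one line lies entirely before the other. We call the lines \emph{separated}.
\item The order differs for the two signs. Then either both of $a_t,b_t$ precede both of $a_{t'},b_{t'}$ for all $t<t'$, or this holds for all $t>t'$. The lines have the same direction, and we say that they \emph{interleave}.
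\end{itemize}
Interleaving is an equivalence relation. Indeed, if $B$ interleaves with $A$ and with $C$, and the three lines are, say, increasing, then $a_0<b_1<c_2$ and $c_0<b_1<a_2$, so $A$ and $C$ are not separated.

We say that $A$ and $B$ are \emph{related} in a colour if every $a_tb_t$ is an edge of that colour. We say that $A$ is \emph{fanned} to a vertex $w$ in a colour if $w$ has rank less than $j$ and every $wa_t$ is an edge of that colour.

\begin{prop}\label{prop:lines}
The following hold for $j$-lines.
\begin{enumerate}
\item[(a)] Related lines with the same direction interleave.
\item[(b)] Let $A,A'$ interleave, and let them be related in one colour to $B,B'$ respectively. If $B$ and $B'$ have the direction opposite to $A$, then $B,B'$ interleave.
\item[(c)] If $A,A'$ interleave and are fanned in one colour to $w,w'$ respectively, then $w=w'$.
\end{enumerate}
\end{prop}

\begin{proof}
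(a) If the lines $A,B$ were separated, then $a_0b_0$ and $a_1b_1$ would cross.

(b) Lines with opposite directions are separated. So $a_0$ lies between $a'_{-1}$ and $a'_1$, and $b_0$ does not. Equivalently, exactly one of $a'_{-1},a'_1$ lies between $a_0$ and $b_0$. The edges $a'_{-1}b'_{-1}$ and $a'_1b'_1$ are disjoint from $a_0b_0$ and do not cross it, so exactly one of $b'_{-1},b'_1$ lies between $a_0$ and $b_0$. Hence one of $a_0,b_0$ lies between $b'_{-1}$ and $b'_1$. It is not $a_0$, because $A$ and $B'$ are separated. So $B$ and $B'$ are not separated.

(c) Otherwise $a_0wa_2$ and $a'_1w'a'_3$ are disjoint paths whose ends alternate in the order. When the edges are drawn as semicircles in a half-plane, these paths must meet. So two edges of the same colour cross.
\end{proof}

\subsection{Properties of \texorpdfstring{$Z_j(u)$}{the directions}}

The next two lemmas are all that we shall use about the layout.

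\begin{lem}\label{lem:fans}
Let $C$ be a connected subgraph of $H_j$ on which $Z_j$ is constant. Let $C^+$ consist of the vertices of $C$ and their neighbours in $H_j$. Among the vertices of $H$ of rank less than $j$, at most $s$ have a neighbour in $C$, and at most $s(s+1)$ have a neighbour in $C^+$.
\end{lem}

\begin{proof}
Associate with $u\in H_j$ the line $(u(te_j))_t$. By Proposition~\ref{prop:lines}(a), the lines of $C$ lie in one interleaving class, and so do the lines of those neighbours that have the same direction. By (b), the other neighbours contribute at most one further class for each colour. So $C^+$ meets at most $s+1$ classes. If $u$ has a neighbour $w$ of rank less than $j$, then the line of $u$ is fanned to $w(0)$. By (c), each class accounts for at most $s$ such vertices $w$.
\end{proof}

\begin{lem}\label{lem:consistent}
Let $j\ge2$ and let $uv$ be an edge of $H_j$. If $Z_j(u)=Z_j(v)$, then $Z_{j-1}(u)=Z_{j-1}(v)$.
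\end{lem}

\begin{proof}
For $x\in H_j$ consider the $j$-lines $A_x=(x(te_j))_t$ and $A'_x=(x(e_{j-1}+te_j))_t$. Suppose they interleave for one vertex $x$. Then they interleave for each neighbour of $x$ in $H_j$: use Proposition~\ref{prop:lines}(a) if the neighbour has the same direction as $x$, and (b) otherwise. As $H_j$ is connected, they interleave for every $x\in H_j$. Some $x$ has a neighbour $w$ of rank $j-1$. Then $A_x$ and $A'_x$ are fanned in one colour to the distinct vertices $w(0)$ and $w(e_{j-1})$, contrary to (c).

Therefore $A_u$ and $A'_u$ are separated. By (a), $v(0)$ lies between two terms of $A_u$, and $v(e_{j-1})$ lies between two terms of $A'_u$. So $v(0)<v(e_{j-1})$ if and only if $u(0)<u(e_{j-1})$.
\end{proof}

\begin{defn}
The set of \emph{switches} of a vertex $u$ of $H$ is
\[
\Sw(u)=\{j: 2\le j\le\nu(u),\ Z_j(u)\ne Z_{j-1}(u)\}.
\]
For finite sets $B,B'$, let $\delta(B,B')$ be the size of their symmetric difference.
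\end{defn}

\begin{cor}\label{cor:path}
If $u$ and $v$ are joined by a path of length at most $D$ in $H_j$, then $\delta(\Sw(u)\cap[j],\Sw(v)\cap[j])\le D$.
\end{cor}

\begin{proof}
It suffices to treat a single edge $uv$. By Lemma~\ref{lem:consistent}, the sequence $Z_l(u)Z_l(v)$, $l=1,\dots,j$, changes sign at most once. It changes sign exactly where one of $u,v$ switches and the other does not.
\end{proof}

\section{Notation and the construction}\label{sec:construction}

The construction has the following parameters, which are chosen in Section~\ref{sec:main}:
\begin{itemize}
\item positive integers $d$, $b$ and $k_1,\dots,k_d$;
\item a set $\Sigma\subseteq\ZZ^d\setminus\{0\}$ that contains the unit vectors and satisfies $|\Sigma|+d\le2^b$.
\end{itemize}
Put $M=s+2$ and $D=4b+1$.

\subsection{Trees and words}

We write $+$ for the concatenation of arrays. For $i\in[d]$, let $T_i$ be the complete $M$-ary tree of height $k_i$. Its nodes are the arrays $\tau$ with entries in $[M]$ and length $|\tau|\le k_i$. The root is the empty array $\varnothing$, and the children of an internal node $\tau$ are $\tau+1,\dots,\tau+M$.

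Each node has a \emph{copy symbol} $c_{i,\tau}$, and each internal node also has a \emph{pointer} $p_{i,\tau}$. We list these symbols in depth-first order. For a leaf put $W_i(\tau)=[c_{i,\tau}]$, and for an internal node put
\[
W_i(\tau)=[p_{i,\tau}]+W_i(\tau+1)+\dots+W_i(\tau+M)+[c_{i,\tau}].
\]
With further symbols $r,y_1,\dots,y_d$, form the list
\begin{equation}\label{eq:list}
[r]+[y_1]+W_1(\varnothing)+[y_2]+W_2(\varnothing)+\dots+[y_d]+W_d(\varnothing).
\end{equation}
Number the copy symbols $1,\dots,K$ in the order in which they appear, and let $\sigma(i,\tau)$ be the number of $c_{i,\tau}$. These numbers will be the scales. A node has a larger scale than its children.

\begin{defn}
A \emph{word} is an array obtained from \eqref{eq:list} by giving $r$ a value in $[2^b]$, each pointer a value in $[M]$, and each remaining symbol a value in $\ZZ$.
\end{defn}

Let $\PP_i$ be the finite set of all assignments of values to the pointers of $T_i$. An assignment selects a \emph{branch} $\tau_0,\dots,\tau_{k_i}$ of $T_i$, by the rule
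\[
\tau_0=\varnothing,\qquad \tau_{t+1}=\tau_t+p_{i,\tau_t}.
\]

\begin{defn}
Let $w$ be a word with $r=i\in[d]$, and let $0\le t\le k_i$. Then $w^t$ denotes the initial segment of $w$ that ends at the position of $c_{i,\tau_t}$, where $\tau_t$ is on the branch of $T_i$ selected by $w$.
\end{defn}

For $t<k_i$, the array $w^{t+1}$ is an initial segment of $w^t$. It is determined by $w^t$, since $w^t$ includes the pointers of $\tau_0,\dots,\tau_t$.

\subsection{Points and moves}

Deleting $r$ and the copy symbols from a word leaves a \emph{point}
\[
x=\bigl((y_1,p_1),\dots,(y_d,p_d)\bigr),\qquad y_i\in\ZZ,\quad p_i\in\PP_i .
\]
We call $(y_i,p_i)$ the $i$-th \emph{block} of $x$. Number the ordered pairs of distinct elements of $\PP_i$ by $1,\dots,N_i$. A \emph{move} is one of the following partial maps on points.
\begin{itemize}
\item (Translation by $v\in\Sigma$.) Add $v$ to $(y_1,\dots,y_d)$.
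\item (Jump in block $i\in[d]$.) This is defined when $y_i$ is the number of a pair $(p,p')$ with $p=p_i$. It replaces $p_i$ by $p'$.
\end{itemize}
There are $|\Sigma|+d$ moves. List them as $\varphi_1,\dots,\varphi_{2^b}$, with repetitions if necessary. A move acts on words by leaving $r$ and the copy symbols unchanged.

\subsection{The graph \texorpdfstring{$G$}{G}}

\begin{defn}\label{def:G}
The vertex set of $G$ is the disjoint union of the \emph{layers}
\[
S_0,\ S_1,\ \dots,\ S_b,\ L_0,\ L_1,\ \dots,\ L_{\max k_i}.
\]
Each $S_l$ is a copy of the set of all words. The layer $L_t$ is the set of all arrays of the form $w^t$. There are two types of edges, and each edge below is present whenever both of its ends exist.
\begin{itemize}
\item (Vertical edges.) Join the copies of a word $w$ in $S_{l-1}$ and $S_l$. Join the copy of $w$ in $S_b$ to $w^0$. Join $w^t$ to $w^{t+1}$.
\item (Horizontal edges.) In $S_0$, join $w$ to $\varphi_r(w)$, where $r$ is the first entry of $w$. In $S_l$ with $l\ge1$, join $w$ to the word obtained by adding $2^{l-1}$ to $r$. In $L_t$, join an array with $r=i$ and $t<k_i$ to the array obtained by adding $1$ to $p_{i,\tau_t}$.
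\end{itemize}
\end{defn}

No rule inspects or alters the value of a copy symbol. So $G$ is the blow-up of the template $H$ obtained by erasing these values, where the rank of a vertex is its number of copy symbols. We use the same names for the layers of $H$. The vertices in the layers $S_l$ have rank $K$.

For a point $x$, write $[l,r,x]$ for the vertex of $H$ in $S_l$ given by $r$ and $x$, and put $o(x)=[b,1,x]$. Write $g_i^t(x)$ for the vertex of $H$ in $L_t$ given by $r=i$ and $x$. It has rank $\sigma(i,\tau_t)$, and it depends only on the first $i$ blocks of $x$.

\begin{prop}\label{prop:routes}
The template $H$ is linked. Moreover, the following hold for each point $x$.
\begin{enumerate}
\item[(a)] If a move takes $x$ to $x'$, then $o(x)$ and $o(x')$ are at distance at most $D$ in $H_K$.
\item[(b)] The vertices $o(x)$ and $g_i^0(x)$ are at distance at most $D$ in $H_{\sigma(i,\varnothing)}$.
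\end{enumerate}
\end{prop}

\begin{proof}
Given $r\in[2^b]$, walk from $o(x)$ through $S_b,\dots,S_1$ to $S_0$, and take a horizontal step in $S_l$ exactly when $2^{l-1}$ occurs in the binary expansion of $r-1$. This reaches $[0,r,x]$ in at most $2b$ steps. Two such walks and one edge of $S_0$ give (a). One such walk and $b+1$ vertical edges give (b).

Unit translations and jumps, used in either direction, connect all points. Hence the layers $S_l$ together induce a connected graph. Every other vertex is joined to $S_b$ by a vertical path along which the rank does not decrease. So each $H_j$ is connected. Finally, let $j-1=\sigma(i,\tau)<K$, and choose a point $x$ whose branch in $T_i$ contains $\tau$. Then $g_i^{|\tau|}(x)$ has rank $j-1$, and it has a neighbour of larger rank in the preceding layer.
\end{proof}

\section{Forcing many switches}\label{sec:switches}

In this section we assume that $G$ has a homogeneous $s$-stack layout. The scales $\sigma(i,\tau)$ with $\tau\in T_i$ form an interval of integers ending at $\sigma(i,\varnothing)$. Let $J_i$ be this interval without its first element, and define
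\[
h_i(x)=\Sw(o(x))\cap J_i .
\]

\begin{prop}\label{prop:h}
\begin{enumerate}
\item[(a)] If a move takes $x$ to $x'$, then $\sum_{i=1}^d\delta(h_i(x),h_i(x'))\le D$.
\item[(b)] For every $x$, we have $\delta\bigl(h_i(x),\Sw(g_i^0(x))\cap J_i\bigr)\le D$.
\item[(c)] If $x$ and $x'$ agree in their first $i$ blocks, then $\delta(h_i(x),h_i(x'))\le 2D$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $J_i$ are disjoint, so (a) and (b) follow from Proposition~\ref{prop:routes} and Corollary~\ref{cor:path}. Part (c) follows from (b), since $g_i^0(x)=g_i^0(x')$.
\end{proof}

For the rest of the section, fix $i$, the first $i-1$ blocks of a point, and the value of $y_i$. Put $k=k_i$. A choice of $p_i\in\PP_i$ now determines a branch $\tau_0,\dots,\tau_k$ and a vertical path $g^0,\dots,g^k$, where $g^t=g_i^t(x)$. The ranks $\sigma_t=\sigma(i,\tau_t)$ decrease along this path.

\begin{lem}\label{lem:prescribe}
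Let $\pi$ assign a sign to every scale of $T_i$. There is a choice of $p_i$, with every pointer at least $2$, such that
\[
Z_{\sigma_t}(g^t)=\pi(\sigma_t)\qquad\text{for }0\le t<k .
\]
\end{lem}

\begin{proof}
We choose the pointers of the internal nodes in increasing order of scale. Suppose it is the turn of $\tau$, and put $j=\sigma(i,\tau)$. The pointers of $T_i$ that precede $c_{i,\tau}$ in \eqref{eq:list} are of three kinds.
\begin{itemize}
\item Pointers of nodes of scale less than $j$. Give these the values already chosen.
\item Pointers of proper ancestors of $\tau$. For the present step only, give these the values that lead from the root to $\tau$.
\item The pointer of $\tau$. Let it take each value $m\in[M]$.
\end{itemize}
This defines a horizontal path $u_1,\dots,u_M$ in the layer $L_{|\tau|}$ of $H$. Its vertices have rank $j$, and $u_m$ has a vertical neighbour of rank $\sigma(i,\tau+m)<j$. So the path $u_2,\dots,u_M$ has $s+1$ distinct neighbours of rank less than $j$. By Lemma~\ref{lem:fans}, $Z_j$ takes both values on it. Choose $p_{i,\tau}=m\ge2$ with $Z_j(u_m)=\pi(j)$.

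When all the pointers have been chosen, consider a node $\tau=\tau_t$ on the selected branch. The pointers of its ancestors do lead to $\tau$. Hence the vertex $u_m$ picked at its turn is $g^t$.
\end{proof}

\begin{lem}\label{lem:far}
For every $B\subseteq J_i$ there is a choice of $p_i$ such that, whatever the later blocks of $x$ are,
\[
\delta(h_i(x),B)\ge\frac{k_i}{s(s+1)}-1-D .
\]
\end{lem}

\begin{proof}
Choose $\pi$ so that, for $j\in J_i$, we have $\pi(j)\ne\pi(j-1)$ exactly when $j\in B$. Take $p_i$ from Lemma~\ref{lem:prescribe}. For $0\le t<k$ and $j\le\sigma_t$, let $n_t(j)$ be the number of edges of the path $g^0,\dots,g^t$ whose ends have different values of $Z_j$. Put $m_t=n_t(\sigma_t)$.

We first show that $m_{k-1}$ is large. Let $j=\sigma_{k-1}$, so that the path $g^0,\dots,g^{k-1}$ lies in $H_j$. For each $t<k$, subtracting $1$ from the pointer of $\tau_t$ gives a horizontal neighbour of $g^t$, also in $H_j$. Let $w_t$ be the vertical neighbour of that vertex in $L_{t+1}$. The rank of $w_t$ is the scale of the sibling just before $\tau_{t+1}$. This is less than $j$, because the copy symbol of that sibling precedes all of $W_i(\tau_{t+1})$ and also precedes $c_{i,\tau_t}$. The vertices $w_t$ are distinct, as they lie in different layers. By Lemma~\ref{lem:fans}, a subpath of $g^0,\dots,g^{k-1}$ on which $Z_j$ is constant has at most $s(s+1)$ vertices. Hence
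\begin{equation}\label{eq:manycuts}
m_{k-1}\ge\frac{k}{s(s+1)}-1 .
\end{equation}

By Lemma~\ref{lem:consistent}, $n_t(j)$ is non-decreasing in $j$. Therefore
\[
m_{t+1}\le n_t(\sigma_{t+1})+1\le n_t(\sigma_t)+1=m_t+1 .
\]
Since $m_0=0$, there are at least $m_{k-1}$ indices $t$ with $m_{t+1}=m_t+1$.

Put $\varepsilon(j)=Z_j(g^0)\pi(j)$ for the scales $j$ of $T_i$. By the choice of $p_i$,
\[
\varepsilon(\sigma_t)=Z_{\sigma_t}(g^0)\,Z_{\sigma_t}(g^t)=(-1)^{m_t}.
\]
So $\varepsilon$ changes sign at least $m_{k-1}$ times. Its sign changes are exactly the elements of the symmetric difference of $\Sw(g^0)\cap J_i$ and $B$. The lemma now follows from \eqref{eq:manycuts} and Proposition~\ref{prop:h}(b).
\end{proof}

\section{The high-dimensional grid}\label{sec:grid}

This section is independent of the previous ones. For two vectors in $\{-1,1\}^d$, we write $\delta$ for the number of coordinates in which they differ.

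\begin{defn}
Let $Q=[0,Y_1]\times\dots\times[0,Y_d]$, where the $Y_i$ are positive integers. A map $F:\ZZ^d\to\{-1,1\}^d$ \emph{cuts $Q$ with margin $R$} if, for every $i$,
\begin{itemize}
\item $F_i(y)=-1$ whenever $y$ is within $\ell_\infty$-distance $R$ of the face $y_i=0$ of $Q$, and
\item $F_i(y)=+1$ whenever $y$ is within $\ell_\infty$-distance $R$ of the face $y_i=Y_i$ of $Q$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:grid}
There is an absolute constant $\gamma>0$ with the following property. For every sufficiently large square $d=n^2$, there are an integer $R$ and a set $\Sigma_0\subseteq\ZZ^d$ of at most $d^4$ vectors such that, whenever $F$ cuts some box $Q$ with margin $R$, there are $y\in\ZZ^d$ and $v\in\Sigma_0$ with
\[
\delta(F(y),F(y+v))\ge\gamma\sqrt d .
\]
\end{lem}

It is important that $R$ and $\Sigma_0$ do not depend on $Q$. We use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $Q\to\RR^d$ has a zero if, for each $i$, its $i$-th coordinate is negative on the face $y_i=0$ and positive on the face $y_i=Y_i$.

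\begin{proof}
All implied constants are absolute. Put
\[
\theta=\frac{\pi}{2n},\qquad\rho=\cos\theta,\qquad\lambda=n^3 .
\]
Let $\alpha$ and $\beta$ be the positive functions on $\RR$ such that $\alpha^2$ and $\beta$ are the centred Gaussian densities of variances $(1+\rho)\lambda^2/2$ and $(1-\rho^2)\lambda^2/\rho$ respectively. Since $\sin\theta\ge1/n$, both standard deviations are at least $d$. The second is $O(d)$.

Consider two centred jointly Gaussian variables, each of variance $\lambda^2$, with correlation $\rho$. Using the identity
\[
x^2-2\rho xx'+x'^2=\rho(x'-x)^2+(1-\rho)(x^2+x'^2),
\]
we can write their joint density as
\begin{equation}\label{eq:density}
\kappa\,\alpha(x)\,\alpha(x')\,\beta(x'-x),\qquad\text{where }\kappa=\sqrt{\frac{1+\rho}{2\rho}}=1+O(1/d).
\end{equation}
For $z\in\ZZ$ put $\bar\beta(z)=\max\{\beta(x):|x-z|\le1\}$. As $\beta$ is unimodal,
\begin{equation}\label{eq:beta}
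1\le\sum_z\bar\beta(z)\le1+3\beta(0)\le1+3/d .
\end{equation}
Let $\mu$ be the probability distribution on $\ZZ^d$ with $\mu(v)$ proportional to $\prod_i\bar\beta(v_i)$. The mean of $\|v\|_1$ under $\mu$ is $O(d^2)$.

\subparagraph*{Choice of $\Sigma_0$ and $R$.}
Put $N=d^4$, sample $v^1,\dots,v^N$ independently from $\mu$, and let
\[
\eta(t)=\frac1N\sum_{l=1}^N e^{\mathrm i\langle t,v^l\rangle}-\sum_v\mu(v)e^{\mathrm i\langle t,v\rangle},\qquad t\in[0,2\pi]^d .
\]
By Markov's inequality, with probability at least $1/2$ the average of the $\|v^l\|_1$ is at most twice its mean. In that case $\eta$ is $O(d^2)$-Lipschitz in the $\ell_\infty$-norm. A grid of mesh $d^{-4}$ in $[0,2\pi]^d$ has $e^{O(d\log d)}$ points. At each of them, Hoeffding's inequality gives $|\eta(t)|\le1/(2d)$ except with probability $e^{-\Omega(d^2)}$. So for large $d$ we can fix a sample with $|\eta(t)|\le1/d$ for all $t$. Let $\Sigma_0=\{v^1,\dots,v^N\}$. By Parseval's identity, all real functions $f,g\in\ell^2(\ZZ^d)$ satisfy
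\begin{equation}\label{eq:sample}
\Bigl|\sum_{v}\mu(v)\sum_yf(y)g(y+v)-\frac1N\sum_{l=1}^N\sum_yf(y)g(y+v^l)\Bigr|\le\frac{\|f\|_2\|g\|_2}{d}.
\end{equation}

Let $\xi$ and $\xi'$ be independent centred Gaussian vectors in $\RR^d$ with covariance $\lambda^2I$. Choose $R$ so that $\|\xi\|_\infty\le R-1$ with probability greater than $1/2$.

\subparagraph*{A place where all the cuts are balanced.}
Now let $F$ cut $Q$ with margin $R$. The map
\[
m\longmapsto\EE\,F(\lfloor m+\xi\rfloor),\qquad m\in Q,
\]
is continuous, where the floor is taken in each coordinate. By the choice of $R$, it satisfies the hypothesis of the Poincar\'e--Miranda theorem. Fix $m$ at which it vanishes.

For $0\le l\le n$ put
\[
U_l=\lfloor m+\cos(l\theta)\,\xi+\sin(l\theta)\,\xi'\rfloor .
\]
The vectors $U_0=\lfloor m+\xi\rfloor$ and $U_n=\lfloor m+\xi'\rfloor$ are independent, and each $F_i$ has mean zero on both. So $\EE\,\delta(F(U_0),F(U_n))=d/2$. The $n$ pairs $(U_l,U_{l+1})$ all have the same distribution. The triangle inequality therefore gives
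\begin{equation}\label{eq:rotation}
\EE\,\delta(F(U_0),F(U_1))\ge\frac{d}{2n}=\frac n2 .
\end{equation}

\subparagraph*{Passing to $\Sigma_0$.}
For $z\in\ZZ$ put $\alpha_i(z)=\sup\{\alpha(x):\lfloor m_i+x\rfloor=z\}$. As in \eqref{eq:beta}, we have $\sum_z\alpha_i(z)^2\le1+3/d$. Let $\omega(y)$ be proportional to $\prod_i\alpha_i(y_i)$, positive, and normalised so that $\|\omega\|_2=1$. Integrating \eqref{eq:density} over unit squares, we get
\begin{align*}
\Pr(U_0=y,\ U_1=y+v)&\le\prod_{i=1}^d\kappa\,\alpha_i(y_i)\,\alpha_i(y_i+v_i)\,\bar\beta(v_i)\\
&\le C\,\omega(y)\,\omega(y+v)\,\mu(v).
\end{align*}
Here $C$ is an absolute constant, because $\kappa^d(1+3/d)^{2d}$ is bounded. With \eqref{eq:rotation}, this gives
\[
\sum_v\mu(v)\sum_y\omega(y)\,\omega(y+v)\,\delta(F(y),F(y+v))\ge\frac n{2C}.
\]
For each $i\in[d]$ and $\epsilon=\pm1$, apply \eqref{eq:sample} with $f=\omega\mathbf 1_{\{F_i=\epsilon\}}$ and $g=\omega\mathbf 1_{\{F_i=-\epsilon\}}$. These functions have norm at most $1$. Adding the $2d$ inequalities, we obtain
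\[
\frac1N\sum_{l=1}^N\sum_y\omega(y)\,\omega(y+v^l)\,\delta(F(y),F(y+v^l))\ge\frac n{2C}-2 .
\]
By Cauchy--Schwarz, $\sum_y\omega(y)\omega(y+v^l)\le1$ for each $l$. So some $\delta(F(y),F(y+v^l))$ is at least $n/(2C)-2$. For large $n$ the lemma follows with $\gamma=1/(4C)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Choice of the parameters}

Take a square $d$ large enough for Lemma~\ref{lem:grid}, and so large that $b=\lceil\log_2(d^4+2d)\rceil$ satisfies
\begin{equation}\label{eq:D}
D=4b+1<\gamma\sqrt d .
\end{equation}
Take $R$ and $\Sigma_0$ from that lemma, and put $\Sigma=(\Sigma_0\setminus\{0\})\cup\{e_1,\dots,e_d\}$. None of these choices depends on $s$. For $i=1,\dots,d$ in turn, define
\[
\ell_i=2D+D\Bigl(R+\sum_{j<i}(N_j+R)\Bigr),\qquad k_i=s(s+1)(4\ell_i+2D+2).
\]
This is well defined, because $N_j$ depends only on $s$ and $k_j$. Let $G$ be the graph of Definition~\ref{def:G} with these parameters.

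\subsection{The contradiction}

\begin{thm}\label{thm:lower}
Some finite subgraph of $G$ has no $s$-stack layout.
\end{thm}

\begin{proof}
Suppose not. By Proposition~\ref{prop:ramsey}, $G$ has a homogeneous $s$-stack layout, so Section~\ref{sec:switches} applies.

We choose $p_i\in\PP_i$, $Y_i\in[N_i]$ and sets $B_i^-,B_i^+\subseteq J_i$, for $i=1,\dots,d$ in turn. At step $i$, fix arbitrary values for the blocks after the $i$-th. For $Y\in\ZZ$ and $p\in\PP_i$, let $x_i(Y,p)$ be the point that has these later blocks and begins with
\[
(0,p_1),\ \dots,\ (0,p_{i-1}),\ (Y,p).
\]
Write $B(Y,p)=h_i(x_i(Y,p))$, and take any $p\in\PP_i$. By Lemma~\ref{lem:far} there is $p'\in\PP_i$ with
\[
\delta\bigl(B(0,p),B(0,p')\bigr)>4\ell_i+D .
\]
In particular $p'\ne p$. Let $Y_i$ be the number of the pair $(p,p')$. The jump in block $i$ takes $x_i(Y_i,p)$ to $x_i(Y_i,p')$, so Proposition~\ref{prop:h}(a) gives
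\[
\delta\bigl(B(Y_i,p),B(Y_i,p')\bigr)\le D .
\]
By the triangle inequality we can choose $p_i\in\{p,p'\}$ so that the sets $B_i^-=B(0,p_i)$ and $B_i^+=B(Y_i,p_i)$ satisfy
\begin{equation}\label{eq:apart}
\delta(B_i^-,B_i^+)>2\ell_i .
\end{equation}

All the pointers are now fixed. For $y\in\ZZ^d$ put $x(y)=((y_1,p_1),\dots,(y_d,p_d))$, and define
\[
F_i(y)=\begin{cases}-1&\text{if }\delta\bigl(h_i(x(y)),B_i^-\bigr)\le\ell_i,\\ +1&\text{otherwise.}\end{cases}
\]

We check that $F$ cuts $Q=[0,Y_1]\times\dots\times[0,Y_d]$ with margin $R$. Let $y$ be within distance $R$ of the face $y_i=0$. Then $|y_i|\le R$, and $|y_j|\le N_j+R$ for $j<i$. So we can make $y_1,\dots,y_i$ zero by at most $R+\sum_{j<i}(N_j+R)$ unit translations or their inverses. By Proposition~\ref{prop:h}(a), each of them changes $h_i$ by at most $D$. The resulting point agrees with $x_i(0,p_i)$ in its first $i$ blocks. By Proposition~\ref{prop:h}(c) and the definition of $\ell_i$, we get $\delta(h_i(x(y)),B_i^-)\le\ell_i$. So $F_i(y)=-1$.

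If $y$ is within distance $R$ of the face $y_i=Y_i$, then the same argument with $x_i(Y_i,p_i)$ gives $\delta(h_i(x(y)),B_i^+)\le\ell_i$. By \eqref{eq:apart}, $F_i(y)=+1$.

Lemma~\ref{lem:grid} now gives $y$ and $v\in\Sigma_0$ such that $F_i(y)\ne F_i(y+v)$ for at least $\gamma\sqrt d$ indices $i$. For each of these indices, $h_i(x(y))\ne h_i(x(y+v))$. Clearly $v\ne0$, so a single move takes $x(y)$ to $x(y+v)$. Proposition~\ref{prop:h}(a) gives $\gamma\sqrt d\le D$, which contradicts \eqref{eq:D}.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower} and Proposition~\ref{prop:queue} below.

\section{\texorpdfstring{$G$}{G} has queue number at most \texorpdfstring{$2$}{2}}\label{sec:queue}

\begin{prop}\label{prop:queue}
The graph $G$ has a $2$-queue layout in which one queue is a forest and the other is a disjoint union of paths. It also has a $2$-stack $1$-queue layout.
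\end{prop}

\begin{proof}
No array in $L_t$ is a proper initial segment of another, since each one includes $r$ and the pointers that determine its length. So every layer is linearly ordered by the lexicographic order. Put the layers one after another, in the order of Definition~\ref{def:G}. We use one queue for each type of edge.

\subparagraph*{Vertical edges.}
Each vertex $u$ has at most one neighbour $\bar u$ in the next layer, so the vertical edges form a forest. The array $\bar u$ is an initial segment of $u$. Let $u<u'$ be in one layer, with $\bar u\ne\bar u'$. The first position where $\bar u$ and $\bar u'$ differ is also the first position where $u$ and $u'$ differ. Hence $\bar u<\bar u'$, and the two edges do not nest. If $u$ is in an earlier layer than $u'$, then $\bar u$ is in an earlier layer than $\bar u'$, and again the edges do not nest.

\subparagraph*{Horizontal edges.}
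Edges in different layers do not nest. In one layer, the horizontal edges have the form $u\,f(u)$ for the partial map $f$ described in Definition~\ref{def:G}. We claim that $f$ is strictly increasing. Take $u<u'$ in its domain. If $f$ adds the same vector to both arrays, then it preserves their order. This always happens in $S_l$ for $l\ge1$. The other cases are as follows.
\begin{itemize}
\item In $S_0$, the two words have different values of $r$, or they undergo the jump in the same block $i$ with different values of $y_i$.
\item In $L_t$, the two arrays have different values of $r$, or they select different nodes $\tau_t$ of the same tree. In the second case they differ in the pointer of the last common ancestor of these two nodes.
\end{itemize}
In each case $u$ and $u'$ differ at a position before all the entries that $f$ changes in either of them. So $f(u)<f(u')$, as claimed.

It follows that $\min(u,f(u))<\min(u',f(u'))$ and $\max(u,f(u))<\max(u',f(u'))$, so the two edges do not nest. Also $f$ is injective and has no cycles, so its edges form disjoint paths, possibly infinite.

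\subparagraph*{The mixed layout.}
Reverse the order inside every second layer. The horizontal edges still form a queue. The vertical edges between two consecutive layers now form a stack. Taking the pairs of consecutive layers alternately, we fit all the vertical edges into two stacks.
\end{proof}

\section{Layouts with bounded stack number}\label{sec:mixed}

All graphs in this section are finite.

\subsection{One stack and one queue}

\begin{thm}\label{thm:oneone}
A graph with a $1$-stack $1$-queue layout has stack number at most $36$.
\end{thm}

\begin{proof}
Going from left to right, split the vertex order into intervals $I_1,\dots,I_m$, each as long as possible subject to containing no queue edge. We may assume $m\ge2$. The first vertex $f_{l+1}$ of $I_{l+1}$ is joined to $I_l$ by a queue edge. A queue edge that starts in $I_l$ therefore ends in $I_{l+1}$ or at $f_{l+2}$, since otherwise it would nest over a queue edge from $I_{l+1}$ to $f_{l+2}$.

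Place the vertices on a circle in their order. Call a pair of vertices \emph{external} if they lie in different intervals. Draw, as chords, the external stack edges and all pairs of cyclically consecutive vertices. Add further external chords for as long as this creates no crossing. Let $O$ be the resulting outerplanar graph. Each interval induces a path in $O$.

Every vertex $v$ has a neighbour $\psi(v)$ in $O$ that lies in another interval. Otherwise $v$ has degree $2$ and lies on a single inner face. That face is a convex polygon. It has a corner outside the interval of $v$, because the interval induces a path, and the chord from $v$ to that corner could be added.

\subparagraph*{The new order.}
Leave the vertices of the even-numbered intervals in place. Move each vertex $v$ of an odd-numbered interval along a straight segment $\Gamma_v$ to a new point of the circle, just after the old position of $\psi(v)$. Order the vertices that have the same value of $\psi$ so that their segments are disjoint. Take the new points close enough to the points $\psi(v)$ that $\Gamma_v$ avoids every vertex and edge of $O$ disjoint from the chord $v\psi(v)$, and avoids $\Gamma_{v'}$ whenever the chords $v\psi(v)$ and $v'\psi(v')$ are disjoint.

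This gives a new cyclic order. Whether two edges cross depends only on the cyclic order, so we may cut the circle anywhere when testing for crossings.

\begin{claim*}
Let $X_1,X_2,\dots$ be disjoint vertex sets, each connected in $O$. Let $E_l$ be a set of edges with both ends in $X_l$ that is a stack in the new order. Then $\bigcup_lE_l$ splits into three stacks.
\end{claim*}

To prove the claim, contract each $X_l$ in $O$ and delete the other vertices. The result is outerplanar, so it has a proper $3$-colouring. Let $X$ and $X'$ have the same colour, so that no edge of $O$ joins them. The drawing of $O[X]$, together with the segments $\Gamma_v$ for the moved vertices $v\in X$, is a connected subset of the disc that contains the new positions of $X$. It is disjoint from the corresponding set for $X'$. Indeed, $\psi(v)\notin X'$ for $v\in X$ and $\psi(v')\notin X$ for $v'\in X'$, and segments with $\psi(v)=\psi(v')$ were made disjoint. Hence two vertices of $X$ never alternate with two vertices of $X'$ in the new order. So each colour class gives one stack, which proves the claim.

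Let $I$ be an odd-numbered interval. The segments $\Gamma_v$ with $v\in I$ are pairwise disjoint. They start on the arc formerly occupied by $I$ and end outside it. So if we cut the circle inside that arc, then $I$ appears in reverse order, while every even-numbered interval keeps its order. We now apply the claim to four kinds of edges.
\begin{enumerate}
\item \emph{Stack edges inside an interval.} These still form a stack for each interval. Taking $X_l=I_l$, we need $3$ stacks.
\item \emph{External stack edges.} These form an outerplanar graph, which splits into two forests and hence into four star forests. Each star is connected in $O$ and is a stack in any order. We need $4\cdot3=12$ stacks.
\item \emph{Queue edges between $I_l$ and $I_{l+1}$.} Cut the circle as above, so that exactly one of the two intervals is reversed. Two disjoint edges now have their ends in $I_l$ and their ends in $I_{l+1}$ in opposite orders. So the edges whose left end is in $I_l$ form a stack, and so do the others. Take $X_l=I_l\cup I_{l+1}$, and treat the two parities of $l$ separately. We need $2\cdot2\cdot3=12$ stacks.
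\item \emph{Queue edges from $I_l$ to $f_{l+2}$.} These form a star for each $l$. Take $X_l=I_l\cup I_{l+1}\cup I_{l+2}$, and treat the residues of $l$ modulo $3$ separately. We need $3\cdot3=9$ stacks.
\end{enumerate}
The total is $36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The case $q=0$ is trivial, and the case $q=1$, $s\le1$ follows from Theorem~\ref{thm:oneone}. In every other case either $q\ge2$, or $q=1$ and $s\ge2$. The stack number is then unbounded by Theorem~\ref{thm:lower} and Proposition~\ref{prop:queue}.
\end{proof}

\subsection{A forest and a matching}

Finally, the paths in Theorem~\ref{thm:main} cannot be shortened to single edges. The argument is a simple case of the connection with clustered colourings used in \cite{EHMNSW}.

\begin{prop}\label{prop:matching}
Suppose a graph has a $2$-queue layout in which one queue is bipartite and the other is a matching. Then its stack number is at most $16$.
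\end{prop}

\begin{proof}
Colour the vertices red and blue so that the first queue is properly coloured. Call a vertex \emph{special} if it is the right end of a matching edge whose ends have the same colour. List the non-special red vertices in increasing order, followed by the non-special blue vertices in decreasing order. Insert each special vertex immediately after its partner. As the matching is a queue, the special red vertices appear in increasing order and the special blue vertices in decreasing order.

An edge whose ends have the same colour now joins consecutive vertices, so it crosses nothing. Classify each remaining edge by its queue, by the colour of its left end in the old order, and by whether each of its two ends is special. There are at most $16$ classes. Two disjoint edges of one class have their red ends and their blue ends in the same old order. So they nest in the new order.
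\end{proof}

\section{Open Problems}

Graphs of bounded degree with four queues have unbounded stack number \cite{EHMNSW}. Our proof depends on vertices of large degree through Lemma~\ref{lem:fans}.

\begin{problem}
Is the stack number of a graph with queue number $2$ bounded by a function of its maximum degree?
\end{problem}

The heights $k_i$ grow like a tower of exponentials even before the Ramsey argument is applied, so the finite graphs in Theorem~\ref{thm:main} are very large.

\begin{problem}
How fast does the largest stack number of an $n$-vertex graph with queue number $2$ grow with $n$?
\end{problem}

\end{document}
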